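\documentclass[12pt]{article}
\usepackage{geometry,amsthm,amssymb,amsmath,enumerate,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\allowdisplaybreaks

\title{On the maximum number of maximum\\ independent sets in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspace
\maketitle

\begin{abstract}
Let $p(n,\alpha,r)\binom{n}{\alpha}$ be the largest number of maximum independent sets in an $r$-uniform hypergraph of order $n$ and independence number $\alpha$. Zykov's theorem determines this number for $r=2$, while the case $\alpha=r$ is Tur\'an's problem for hypergraphs. We give asymptotically sharp answers for large $r$. If $q$ is a prime power, $r/\alpha$ approaches $1-1/q$ sufficiently slowly from above, and $n-\alpha\to\infty$, then $p(n,\alpha,r)$ tends to $\prod_{j\geq 1}(1-q^{-j})$, which matches an upper bound of Bodn\'ar. Furthermore, $1-p(n,\alpha,r)$ is always within a constant factor of $(\alpha-r+1)/\alpha$, and the factor is $1+o(1)$ if $1\ll \alpha-r\ll\alpha$. This extends a theorem of Pikhurko from $\alpha=r$ to all $\alpha$. Our hypergraphs come from vector spaces over finite fields.
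\end{abstract}

\section{Introduction}

By a classical theorem of Zykov \cite{zy}, no graph of given order and independence number has more maximum independent sets than a disjoint union of cliques of nearly equal orders; see also \cite{mora1}. Lehner and Wagner \cite{lewa} and Mohr and Rautenbach \cite{mora2} showed that the answer for connected graphs is obtained by linking these cliques through one vertex, and Wang \cite{wa} treated large $2$-connected graphs. For uniform hypergraphs, the same question contains Tur\'an's problem on complete hypergraphs, and very few sharp results are known. Here we answer it asymptotically for large uniformity, both when the independence number is close to the uniformity and at infinitely many ratios of these two parameters. In contrast to graphs, disjoint unions of cliques turn out to be far from optimal.

All hypergraphs are finite. A set of vertices of a hypergraph $H$ is {\it independent} if it contains no edge. The {\it independence number} $\alpha(H)$ is the largest size of such a set, and $\sharp\alpha(H)$ counts the independent sets of that size. For integers $2\leq r\leq\alpha<n$, let
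$$p(n,\alpha,r)=\max_H\ \sharp\alpha(H)\Big/\binom{n}{\alpha}
\qquad\mbox{and}\qquad R=\alpha-r+1,$$
where $H$ ranges over the $r$-uniform hypergraphs of order $n$ and independence number $\alpha$. Passing to complements shows that $p(n,\alpha,r)\binom n\alpha$ is the generalized Tur\'an number ${\rm ex}\big(n,K^{(r)}_\alpha,K^{(r)}_{\alpha+1}\big)$.

The following upper bounds are essentially known. The first is a standard double count. For $n\to\infty$, the second is due to Bodn\'ar \cite{bo}, and it generalizes a bound of de Caen \cite{dc}. We include a short proof, because we need it for finite $n$.

\begin{theorem}\label{theorem1}
If $2\leq r\leq \alpha<n$, then
$$p(n,\alpha,r)\leq\frac{r}{\alpha+1}
\qquad\mbox{and}\qquad
p(n,\alpha,r)\leq\prod_{j=1}^{R}\left(1-\frac{n-\alpha}{n-\alpha+j}\cdot\frac{\binom{\alpha-j}{r-1}}{\binom{\alpha}{r-1}}\right).$$
\end{theorem}

For $r=2$ and $n$ a multiple of $\alpha$, the second bound is Zykov's. For $(\alpha,r)=(4,3)$, it tends to $5/12$ as $n\to\infty$, whereas the true limit is $3/8$ and is attained by two disjoint complete hypergraphs \cite{bo}. Our first result shows that this bound is asymptotically sharp at infinitely many ratios $r/\alpha$. For a prime power $q$, let
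$$P_q=\prod_{j=1}^\infty\left(1-q^{-j}\right).$$

\begin{theorem}\label{theorem2}
Let $q$ be a fixed prime power. If $\alpha\to\infty$, and
$$\left(1-\frac1q\right)\alpha+\alpha^{4/5}\leq r\leq\alpha<n,$$
then $p(n,\alpha,r)\geq P_q-o(1)$, uniformly in $n$ and $r$. If, in addition, $\frac r\alpha\to 1-\frac1q$ and $n-\alpha\to\infty$, then
$$p(n,\alpha,r)\to P_q.$$
\end{theorem}

Thus, for $\alpha$ slightly below $2r$, the optimal proportion is $P_2=0.2887\ldots$ in the limit. Two disjoint complete hypergraphs of large order have independence number $2r-2$, but only achieve a proportion of order $r^{-1/2}$.

Our second result shows that the first bound of Theorem \ref{theorem1} always gives the right order of $1-p(n,\alpha,r)$, and often its asymptotic value.

\begin{theorem}\label{theorem3}
If $2\leq r\leq\alpha<n$, then
$$\frac{R}{\alpha+1}\leq 1-p(n,\alpha,r)\leq\frac{240R}{\alpha+1}.$$
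If $R\to\infty$ and $\frac R\alpha\to0$, then, uniformly in $n$,
$$1-p(n,\alpha,r)=(1+o(1))\frac{R}{\alpha}.$$
\end{theorem}

In particular, almost all $\alpha$-sets can be maximum independent sets if and only if $\alpha=(1+o(1))r$ with $r\to\infty$.

For $\alpha=r$, the quantity $1-p(n,r,r)$ is the least edge density of an $r$-uniform hypergraph in which every $r+1$ vertices span an edge. Frankl and R\"odl \cite{frro} bounded it by $O(\log r/r)$, and Pikhurko \cite{pi} proved the optimal bound $O(1/r)$, disproving a conjecture of de Caen. The case $R=1$ of Theorem \ref{theorem3} is Pikhurko's theorem with a worse constant. For larger fixed $R$ and $r\to\infty$, his constructions and a union bound give $1-p(n,\alpha,r)=O(R^2\log R/\alpha)$.

We note two consequences. The first concerns connected hypergraphs. If $\alpha\leq 2r-3$, then at most one component contains an edge, and an isolated vertex forces $\sharp\alpha(H)\leq\frac{\alpha}{n}\binom n\alpha$. Hence, if $\alpha\leq 2r-3$ and $p(n,\alpha,r)>\frac\alpha n$, then every extremal hypergraph is connected, and our results hold for connected hypergraphs as well.

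The second concerns the case $\alpha=n/2$, which is studied in connection with depth-three circuits for the majority function \cite{frgrta,gukupa}. The standard example consists of disjoint complete hypergraphs of order $2r-2$. For $r\to\infty$, it has $2^nr^{-(1/4+o(1))n/r}$ maximum independent sets. Now apply Theorem \ref{theorem2} with $q=2$, independence number $\alpha_0=\lfloor 2r-4r^{4/5}\rfloor$, and order $2\alpha_0$. If $2\alpha_0$ divides $n$, then disjoint copies of the resulting hypergraph have at least $2^nr^{-(1/8+o(1))n/r}$ maximum independent sets. So, for large $r$, the standard example misses the optimum by a factor exponential in $n$.

Both constructions start from the same observation. About a $P_q$-fraction of all $\alpha$-tuples of vectors in $\F_q^\alpha$ are bases, while $\alpha+1$ random vectors satisfy a linear relation that omits about $\alpha/q$ of them. The difficulty is that {\it every} set of $\alpha+1$ vertices has to contain an edge, including the rare sets whose relation omits too few vectors. The dense family of bases was used for a different Tur\'an problem by Ellis, Ivan, and Leader \cite{elivle}, and the recursion in Section \ref{sec3} is modelled on that of Pikhurko \cite{pi}.

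Our results are asymptotic and say little about small $r$. We also do not determine the limit of $p(n,\alpha,r)$ at the other ratios $r/\alpha$, and we do not know whether it is $0$ when $\alpha\geq(2+\varepsilon)r$ and $n\geq 2\alpha$.

The next two sections contain the proofs.

\section{Proofs of Theorems \ref{theorem1} and \ref{theorem2}}

We first prove the upper bounds. The second one uses a random ordering, in the spirit of Paturi, Pudl\'ak, and Zane \cite{papuza}.

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $H$ be $r$-uniform of order $n$ and independence number $\alpha$. Every set of $\alpha+1$ vertices contains an edge, so at most $r$ of its $\alpha$-subsets are independent. Hence $(n-\alpha)\,\sharp\alpha(H)\leq r\binom n{\alpha+1}$, which is the first bound.

Let $(v_1,\ldots,v_\alpha)$ be an ordering of a maximum independent set. For $1\leq j\leq\alpha$, let $u_j$ be the number of vertices outside of $\{v_1,\ldots,v_{\alpha-j}\}$ that extend this set to an independent set. Consider the process that starts with the empty set and, as long as possible, adds a uniformly random new vertex that preserves independence. It produces the given ordering with probability $\prod_j u_j^{-1}$. These products therefore sum to at most $1$ over all orderings of all maximum independent sets.

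Fix a maximum independent set $I$, and order it uniformly at random. Every vertex outside of $I$ forms an edge with some $r-1$ vertices of $I$. These all lie among the first $\alpha-j$ vertices with probability
$$x_j=\binom{\alpha-j}{r-1}\Big/\binom{\alpha}{r-1}.$$
Thus $\E u_j\leq (n-\alpha+j)-(n-\alpha)x_j$. By Jensen's inequality,
$$\E\prod_{j}u_j^{-1}\geq\exp\Big(-\sum_j\E\ln u_j\Big)\geq\prod_j(\E u_j)^{-1}.$$
Summing over all $I$, we obtain
$$\alpha!\,\sharp\alpha(H)\leq\prod_{j=1}^\alpha\big((n-\alpha+j)-(n-\alpha)x_j\big).$$
Since $\alpha!\binom n\alpha=\prod_{j=1}^\alpha(n-\alpha+j)$, and $x_j=0$ for $j>R$, the second bound follows.
\end{proof}

All our lower bounds rely on the next lemma.

\begin{lemma}\label{lemma1}
Let $2\leq r\leq\alpha<n$, and let $V$ be a set of $n$ vertices. Let $\B$ be a random family of subsets of $V$, each of size at most $r$, such that, for every outcome, each $(\alpha+1)$-subset of $V$ contains a member of $\B$. If, for each $\alpha$-subset of $V$, the probability that it contains no member of $\B$ is at least $c$, then $p(n,\alpha,r)\geq c$.
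\end{lemma}
\begin{proof}
We may assume $c>0$. Fix an outcome for which at least $c\binom n\alpha$ of the $\alpha$-subsets contain no member of $\B$. Let the edges of $H$ be the $r$-subsets of $V$ that contain a member of $\B$. Then these $\alpha$-subsets are independent, and no $(\alpha+1)$-subset is.
\end{proof}

Let $a(v)$, $v\in X$, be vectors over $\F_q$. An {\it $a$-relation on $X$} is a non-zero $\lambda\in\F_q^X$ with $\sum_{v\in X}\lambda_va(v)=0$. Its {\it support} is the set of all $v$ with $\lambda_v\neq0$, and its {\it weight} is the size of its support. We shall use two simple facts. If the $a(v)$ are chosen independently and uniformly from $\F_q^s$, then each non-zero $\lambda$ is an $a$-relation with probability $q^{-s}$. The number of zero entries of a uniformly random $\lambda\in\F_q^m$ has the binomial distribution $\Bin(m,1/q)$.

We can now give the first construction. The vertices are split into three classes in such a way that every relation decomposes into three local relations. A local relation of large weight is unlikely, and its support is small enough to be forbidden on its own.

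\begin{proof}[Proof of Theorem \ref{theorem2}]
Let $\alpha$ be large in terms of $q$, and put
$$\Delta=\lceil\alpha^{0.55}\rceil,\qquad
s=\left\lfloor\frac\alpha3\right\rfloor-2\Delta,\qquad
M=\left\lfloor\frac\alpha3\right\rfloor+\Delta,\qquad
w=\left\lfloor\frac r3\right\rfloor.$$
Let $V$ be a set of $n$ vertices. Give each vertex $v$ a {\it class} in $\{1,2,3\}$, a vector $a(v)\in\F_q^{s}$, and a vector $b(v)\in\F_q^{\alpha-3s}$, where all choices are uniform and independent. Define $\phi(v)\in\F_q^\alpha$ as
$$\big(a(v),0,0,b(v)\big),\qquad\big(0,a(v),0,b(v)\big),\qquad\mbox{or}\qquad\big(0,0,a(v),b(v)\big),$$
according as the class of $v$ is $1$, $2$, or $3$. Let $\B$ consist of the following sets.
\begin{enumerate}[(i)]
\item The sets of $M+1$ vertices of the same class.
\item The supports of $a$-relations that lie within one class and have weight more than $w$ and at most $M$.
\item The supports of $\phi$-relations of weight at most $3w$.
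\end{enumerate}
Since $M+1\leq\frac\alpha2\leq r$ and $3w\leq r$, every member of $\B$ has size at most $r$.

\begin{claim}\label{claim1}
For every outcome, each set $A$ of $\alpha+1$ vertices contains a member of $\B$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim1}]
Suppose that $A$ contains no set as in (i) or (ii). Since $|A|>\alpha$, there is a $\phi$-relation $\lambda$ on $A$. By the definition of $\phi$, the restriction of $\lambda$ to any one class is zero or an $a$-relation. Its weight is at most $M$ by (i), and therefore at most $w$ by (ii). Hence $\lambda$ has weight at most $3w$, and its support is as in (iii).
\end{proof}

\begin{claim}\label{claim2}
For each set $I$ of $\alpha$ vertices, the probability that $I$ contains no member of $\B$ is at least $P_q-o(1)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim2}]
Let $I_i$ be the set of vertices of $I$ in class $i$, and let $m_i=|I_i|$. Since $\Delta/\sqrt\alpha\to\infty$, Chebyshev's inequality shows that, with probability $1-o(1)$,
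\begin{equation}\label{e1}
s+\Delta\leq m_i\leq M\qquad\mbox{for every }i\in\{1,2,3\}.
\end{equation}
Fix classes satisfying (\ref{e1}). Then $I$ contains no set as in (i).

Next, we expose the vectors $a(v)$. The lower bound on $r$ gives
$$w-\left(1-\frac1q\right)m_i\geq\frac{\alpha^{4/5}}3-\Delta-1\geq\frac{\alpha^{4/5}}4.$$
By Hoeffding's inequality, the expected number of $a$-relations on $I_i$ of weight more than $w$ is
$$q^{m_i-s}\,\Pb\left(\Bin\left(m_i,1-\tfrac1q\right)>w\right)
\leq q^{3\Delta}\exp\left(-\frac{\alpha^{3/5}}8\right)=o(1).$$
If the vectors $a(v)$ with $v\in I_i$ do not span $\F_q^s$, then some non-zero linear form vanishes on all of them. This has probability at most $q^{s-m_i}\leq q^{-\Delta}=o(1)$. So, with probability $1-o(1)$, the set $I$ contains no set as in (ii), and the vectors $a(v)$ with $v\in I_i$ span $\F_q^s$ for every $i$. Fix such an outcome. The space
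$$\Lambda=\Big\{\lambda\in\F_q^I:\sum_{v\in I_i}\lambda_va(v)=0\mbox{ for every }i\in\{1,2,3\}\Big\}$$
then has dimension $\alpha-3s$.

Finally, we expose the vectors $b(v)$. The map $\lambda\mapsto\sum_{v\in I}\lambda_vb(v)$ is a uniformly random linear map from $\F_q^I$ to $\F_q^{\alpha-3s}$, so its restriction to $\Lambda$ is uniformly random as well. This restriction is injective with probability
$$\prod_{j=1}^{\alpha-3s}\left(1-q^{-j}\right)\geq P_q.$$
In that case there is no $\phi$-relation on $I$, and $I$ contains no set as in (iii).
\end{proof}

All error terms above depend only on $q$ and $\alpha$. Hence Lemma \ref{lemma1} and the two claims give $p(n,\alpha,r)\geq P_q-o(1)$, uniformly in $n$ and $r$.

Now assume also that $\frac r\alpha\to1-\frac1q$ and $n-\alpha\to\infty$. For every fixed $j$, we have $\frac{n-\alpha}{n-\alpha+j}\to1$ and
$$\frac{\binom{\alpha-j}{r-1}}{\binom{\alpha}{r-1}}=\prod_{i=0}^{j-1}\frac{\alpha-r+1-i}{\alpha-i}\to q^{-j}.$$
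Keeping only the first $J$ factors in the second bound of Theorem \ref{theorem1}, we obtain
$$\limsup p(n,\alpha,r)\leq\prod_{j=1}^J\left(1-q^{-j}\right)$$
for every fixed $J$. Letting $J\to\infty$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{theorem3}}\label{sec3}

Fix a positive integer $R$ and a linearly ordered finite set $V$. For subsets $X$ and $Y$ of $V$, we write $X<Y$ if every element of $X$ precedes every element of $Y$.

For $R\leq k\leq|V|$, a {\it $k$-system} is a random family $\B$ of $(k-R)$-subsets of $V$ such that, for every outcome, each $k$-subset of $V$ contains a member of $\B$. For $1\leq d\leq R$, let $f_\B(d)$ be the maximum, over all $(k-d)$-subsets $I$ of $V$, of the probability that $I$ contains a member of $\B$. Only $f_\B(1)$ matters in the end, but the induction needs all values of $d$.

Two lemmas prepare the proof. The first extends a system to a larger one.

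\begin{lemma}\label{lemma2}
Let $m,\ell\geq R$ with $m+\ell\leq|V|$, let $q$ be a prime power, and let $\B'$ be an $\ell$-system. There is an $(m+\ell)$-system $\B$ such that, for $1\leq d\leq R$,
$$f_\B(d)\leq\frac{q^{1-d}}{q-1}+\sum_{i=0}^{R-d}\min\Big\{1,\ 2q^i\,\Pb\big(\Bin(m,1/q)<R+i\big)\Big\}\,f_{\B'}(d+i).$$
\end{lemma}
\begin{proof}
For $v\in V$, choose $a(v)\in\F_q^{m-1}$ uniformly, independently of each other and of $\B'$. Let $\B$ consist of the sets $X\cup Y$ with $X<Y$ for which one of the following holds.
\begin{enumerate}[(i)]
\item $|X|=m-R$, there is an $a$-relation on $X$, and $|Y|=\ell$.
\item $|X|=m$, there is an $a$-relation on $X$ of weight more than $m-R$, and $Y\in\B'$.
\end{enumerate}
All these sets have $m+\ell-R$ elements.

Let $A$ be an $(m+\ell)$-subset of $V$. There is an $a$-relation on its first $m$ elements. If its weight is at most $m-R$, then its support extends, within these $m$ elements, to a set $X$ of size $m-R$. Together with the last $\ell$ elements of $A$, this gives a set as in (i). Otherwise, the first $m$ elements and a member of $\B'$ among the last $\ell$ elements give a set as in (ii). Hence $\B$ is an $(m+\ell)$-system.

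Let $I$ be an $(m+\ell-d)$-subset of $V$. If $I$ contains a set as in (i), then there is an $a$-relation on the first $m-d$ elements of $I$. Relations come in groups of $q-1$ scalar multiples, so this has probability at most
$$\frac{q^{m-d}\,q^{-(m-1)}}{q-1}=\frac{q^{1-d}}{q-1}.$$

Now suppose that $I$ contains a set $X\cup Y$ as in (ii), and let the last element of $X$ be the $(m+i)$-th element of $I$. Then $Y$ lies among the last $\ell-d-i$ elements of $I$. Since $|Y|=\ell-R$, we have $0\leq i\leq R-d$. For this $i$, both of the following events occur.
\begin{itemize}
\item There is an $a$-relation on the first $m+i$ elements of $I$ with fewer than $R+i$ zero entries.
\item The last $\ell-d-i$ elements of $I$ contain a member of $\B'$.
\end{itemize}
The first event has probability at most
$$\frac{q^{m+i}\,q^{-(m-1)}}{q-1}\,\Pb\big(\Bin(m+i,1/q)<R+i\big)\leq 2q^i\,\Pb\big(\Bin(m,1/q)<R+i\big),$$
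and the second has probability at most $f_{\B'}(d+i)$. The two events are independent, and summing over $i$ gives the statement.
\end{proof}

The second lemma iterates this step.

\begin{lemma}\label{lemma3}
For every $k$ with $R\leq k\leq|V|$, there is a $k$-system $\B$ with
$$f_\B(d)\leq\left(\frac{240R}{k}\right)^d\qquad\mbox{for }1\leq d\leq R.$$
\end{lemma}
\begin{proof}
We use induction on $k$. If $k\leq240R$, then the bound is at least $1$, and the family of all $(k-R)$-subsets will do.

Let $k>240R$, and put $x=240R/k$, $m=\lfloor k/2\rfloor$, and $\ell=\lceil k/2\rceil$. Since $\frac{m}{10R}\geq\frac{k}{30R}>8$, there is a power $q\geq2$ of $2$ with $\frac m{20R}<q\leq\frac m{10R}$. In view of $\frac k3\leq m\leq\frac k2$, it satisfies
\begin{equation}\label{e2}
\frac1q\leq\frac x4\qquad\mbox{and}\qquad qx\leq12.
\end{equation}
By induction, there is an $\ell$-system $\B'$ with $f_{\B'}(j)\leq(2x)^j$ for $1\leq j\leq R$. Let $\B$ be the $k$-system given by Lemma \ref{lemma2}.

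By (\ref{e2}), the first term in Lemma \ref{lemma2} is at most
$$2q^{-d}\leq 2\left(\frac x4\right)^d\leq\frac{x^d}2.$$
For $i\leq R$, Markov's inequality applied to $2^{-\Bin(m,1/q)}$ gives
$$\Pb\big(\Bin(m,1/q)<R+i\big)\leq 2^{2R}\left(1-\frac1{2q}\right)^m\leq\left(4e^{-5}\right)^R\leq 24^{-R}.$$
Using (\ref{e2}) again, the sum in Lemma \ref{lemma2} is at most
$$2\cdot24^{-R}(2x)^d\sum_{i=0}^{R-d}(2qx)^i
\leq 2\cdot24^{-R}(2x)^d\cdot2\cdot24^{R-d}
=4\left(\frac x{12}\right)^d\leq\frac{x^d}3.$$
Altogether, $f_\B(d)\leq x^d$.
\end{proof}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{theorem3}]
The first bound of Theorem \ref{theorem1} is equivalent to $1-p(n,\alpha,r)\geq\frac R{\alpha+1}$.

Let $|V|=n$ and $k=\alpha+1$. Since $k-R=r$, Lemma \ref{lemma1} shows that
\begin{equation}\label{e3}
1-p(n,\alpha,r)\leq f_\B(1)\qquad\mbox{for every $k$-system }\B.
\end{equation}
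Hence Lemma \ref{lemma3} gives $1-p(n,\alpha,r)\leq\frac{240R}{\alpha+1}$.

Now let $R\to\infty$ and $\frac Rk\to0$. Fix $\eta$ with $0<\eta<\frac14$, and put $\ell=\lceil\eta k\rceil$ and $m=k-\ell$. Eventually, $m,\ell\geq R$. Since $\frac mR\to\infty$, the prime number theorem eventually provides a prime $q$ with
$$(1-2\eta)\frac mR\leq q\leq(1-\eta)\frac mR.$$
The mean $\mu=m/q$ of $\Bin(m,1/q)$ satisfies $R\leq(1-\eta)\mu$, and its variance is at most $\mu$. By Chebyshev's inequality,
$$\Pb\big(\Bin(m,1/q)<R\big)\leq\frac1{\eta^2\mu}\leq\frac1{\eta^2R}.$$
Let $\B'$ be the $\ell$-system from Lemma \ref{lemma3}. Then $f_{\B'}(j)\leq y^j$ for $y=\frac{240R}{\eta k}$, and $y\to0$. Let $\B$ be the $k$-system obtained from $\B'$ by Lemma \ref{lemma2}. We bound the minimum in that lemma by its second entry for $i=0$, and by $1$ for $i\geq1$. This yields
$$f_\B(1)\leq\frac1{q-1}+\frac{2y}{\eta^2R}+\sum_{i\geq1}y^{i+1}
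\leq\left(\frac1{(1-2\eta)(1-\eta)}+o(1)\right)\frac Rk.$$
None of these estimates depends on $n$, and $\eta$ can be arbitrarily small. Together with (\ref{e3}) and the lower bound, we obtain $1-p(n,\alpha,r)=(1+o(1))\frac R\alpha$.
\end{proof}

\end{document}
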